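\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\ff}{\mathbf f}
\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Gradient estimates for quasilinear parabolic equations with variable exponent growth on nonsmooth domains:\\ the sharp range of exponents}
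\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy--Dirichlet problem for equations of $p(x,t)$-Laplace type on Reifenberg flat domains. Adimurthi, Byun and Park proved that $|\ff|^{p(\cdot)}\in L^{r(\cdot)}$ implies $|\nabla u|^{p(\cdot)}\in L^{r(\cdot)}$ when $r\ge1$ and $p^->\frac{2n}{n+2}$. We prove this implication for $p^->1$ under the pointwise condition $p>\frac{2n}{n+2r}$, and show by counterexamples that the condition is sharp. For exponents independent of time no such condition is needed. In particular, for constant exponents and the model growth we obtain $\|\nabla u\|_{L^q}\le C\|\ff\|_{L^q}$ in the whole range $1<p\le q<\infty$. For equations, this settles the range $p<q\le n(2-p)/2$ left open by Chen, Nguyen and Zhao. For constant $p>\frac{2n}{n+2}$ we also find the optimal power of the datum in the end point estimate.
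\end{abstract}

\tableofcontents

\section{Introduction}

Calder\'on--Zygmund theory, which began with \cite{CZ}, asks whether the gradient of a solution is as integrable as the datum. For parabolic systems of $p$-Laplace type, Acerbi and Mingione \cite{AM} proved
\[
|\ff|\in L^q_{loc}\ \Longrightarrow\ |\nabla u|\in L^q_{loc}\qquad\text{for } q>p>\tfrac{2n}{n+2}.
\]
Global versions were given by B\"ogelein \cite{Bo} and, on Reifenberg flat domains, by Byun, Ok and Ryu \cite{BOR}. In the same range of $p$, Bul\'i\v cek, Byun, Kaplick\'y, Oh and Schwarzacher \cite{BBKOS} obtained global estimates with no scaling deficit in the leading terms.

This paper concerns the scalar problem
\begin{equation}\label{pde}
\left\{\begin{aligned}
u_t-\dv\A(x,t,\nabla u)&=-\dv(|\ff|^{p(x,t)-2}\ff)&&\text{in }\Om_T=\Om\times(0,T),\\
u&=0&&\text{on }\partial_p\Om_T,
\end{aligned}\right.
\end{equation}
where $\Om\subset\R^n$, $n\ge2$, and $\A$ behaves like $|\nabla u|^{p(x,t)-2}\nabla u$. After the interior estimates of Baroni and B\"ogelein \cite{BB}, Byun and Ok \cite{BO} proved
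\begin{equation}\label{CZ}
|\ff|^{p(\cdot)}\in L^{r(\cdot)}(\Om_T)\ \Longrightarrow\ |\nabla u|^{p(\cdot)}\in L^{r(\cdot)}(\Om_T)
\end{equation}
for $r^->1$. Adimurthi, Byun and Park \cite{ABP} reached the end point $r^-=1$ by parabolic Lipschitz truncation. All three papers assume $p^->\frac{2n}{n+2}$.

Below this threshold local solutions can be unbounded, and local gradient estimates need extra integrability of $u$; see \cite{Choe,DiB,BDGL}. The best global result known to us is due to Chen, Nguyen and Zhao \cite{CNZ}. For $p$-Laplace systems on $C^2$ domains, with constant $1<p\le\frac{2n}{n+2}$, they proved
\begin{equation}\label{CNZ}
\iint_{\Om_T}|\nabla u|^q\le C\iint_{\Om_T}|\ff|^q+C\Big(\iint_{\Om_T}|\ff|^p\Big)^{\frac{2-p+q}2}\qquad\text{for }q>\frac{n(2-p)}2 .
\end{equation}
The case $q=p$ is the energy estimate, so the range $p<q\le n(2-p)/2$ remained open.

We determine the range of validity of \eqref{CZ} under the other hypotheses of \cite{ABP}.
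\begin{itemize}
\item It holds if $p>\frac{2n}{n+2r}$ on $\overline{\Om_T}$. It can fail if $p\le\frac{2n}{n+2r}$ on a time interval, even if one of $p,r$ is constant and the other is smooth.
\item It holds for all $p^->1$ and $r\ge1$ if $p$ and $r$ do not depend on $t$.
\item For constant exponents, \eqref{CNZ} holds for all $1<p\le q<\infty$, without the last term and with $C$ independent of $T$.
\end{itemize}
We also lower the power of the datum in the estimate of \cite{ABP}. The new power is optimal when $p$ is constant and $r^-=1$.

The usual obstacle for small $p$ is that the stopping cylinders carry no $L^\infty$ bound for $u$. We therefore run the stopping-time argument on a comparison function $w$ with bounded datum, one for each level. The oscillation of $w$ can be controlled from the largest scale down to the stopping scale, for every $p>1$. To localize $w$ we add an absorption term near the boundary of the cylinder. The end point $r^-=1$ needs no Lipschitz truncation, because the energy already controls the set where $|\nabla u|^{p(r-1)}$ is bounded.

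Several ingredients are borrowed. The stopping-time scheme is that of \cite{AM}, and approximation by Lipschitz solutions follows \cite{CP,BOR}. Splitting the datum at each level is the device of Marcinkiewicz and of nonlinear interpolation \cite{Ta}. One penalized comparison function per level, with a different penalty, is used for elliptic equations by De Filippis, Kuusi and Mingione \cite{DKM}. Interior bounds from superlinear absorption go back to Keller and Osserman \cite{Ke,Os}.

Sections \ref{s2} and \ref{s3} fix the assumptions and the notion of solution, and Section \ref{s4} states the results. Sections \ref{s5}--\ref{s7} contain auxiliary inequalities, the approximation lemmas and the difference estimate. The covering arguments are in Section \ref{s8} and the proofs of the theorems in Section \ref{s9}. Appendix \ref{app} proves a Lipschitz bound for the frozen equation.

\section{Regularity assumptions and notation}\label{s2}

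\subsection{Structure of the variable exponents}
The functions $p:\R^{n+1}\to[p^-,p^+]$ and $r:\R^{n+1}\to[1,r^+]$ are log-H\"older continuous, and $1<p^-\le p^+<\infty$. Their moduli of continuity for the metric $d_p(z_1,z_2)=\max\{|x_1-x_2|,|t_1-t_2|^{1/2}\}$ are $\omega_p$ and $\omega_r$. We fix $L_r\ge1$ with $\omega_r(\rho)\log(1/\rho)\le L_r$ for $\rho\le\frac12$.

\subsection{Structure of the domain}
The bounded domain $\Om$ is \emph{$(\gamma,S_0)$-Reifenberg flat} if for all $y\in\partial\Om$ and $\rho\le S_0$ there are orthonormal coordinates centered at $y$ in which
\[
B_\rho\cap\{x_n>\gamma\rho\}\subset B_\rho\cap\Om\subset\{x_n>-\gamma\rho\}.
\]
We always take $\gamma\le\frac18$. Then $|B_\rho(y)\setminus\Om|\ge c(n)\rho^n$.

\subsection{Structure of the nonlinearity}
The map $\A(z,\xi)$ is measurable in $z\in\R^{n+1}$. For some $L\ge1$ and $\mu\in[0,1]$, with $p=p(z)$,
\begin{equation}\label{A}
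\begin{gathered}
|\A(z,\xi)|\le L(\mu+|\xi|)^{p-1},\qquad
|\A(z,\xi)-\A(z,\xi')|\le L(\mu+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|,\\
L\langle\A(z,\xi)-\A(z,\xi'),\xi-\xi'\rangle\ge\D(\xi,\xi'):=(\mu+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{gathered}
\end{equation}
These conditions follow from the bounds on $\A$ and $D_\xi\A$ assumed in \cite{ABP}. We shall use the elementary inequalities
\begin{gather}
\langle\A(z,\xi),\xi\rangle\ge c|\xi|^p-C\mu^p,\qquad |\xi-\xi'|^p\le C(\D(\xi,\xi')+|\xi|^p+\mu^p),\label{el1}\\
|\xi|^p\one_{\{|\xi|>2k\}}\le C\D(\xi,\xi')+C|\xi'|^p\one_{\{|\xi'|>k\}}\qquad(k\ge\mu).\label{el2}
\end{gather}
For \eqref{el2}, distinguish whether or not $|\xi'|\le|\xi|/2$.

\subsection{Smallness assumption}
The following is the condition of \cite{ABP}. Put $\hat\A(z,\xi)=(\mu^2+|\xi|^2)^{(1-p(z))/2}\A(z,\xi)$ and let $S_0\le\frac12$.
\begin{definition}
The triple $(p,\A,\Om)$ is \emph{$(\gamma,S_0)$-vanishing} if $\Om$ is $(\gamma,S_0)$-Reifenberg flat, $\omega_p(\rho)\log(1/\rho)\le\gamma$ for $\rho\le S_0$, and
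\[
\fint_I\fint_B\sup_{\xi\ne0}\Big|\hat\A(x,t,\xi)-\fint_B\hat\A(y,t,\xi)\,dy\Big|\,dx\,dt\le\gamma
\]
for all bounded intervals $I$ and all balls $B$ of radius at most $S_0$.
\end{definition}

\subsection{Notation}
We write $z=(x,t)$, $p'=p/(p-1)$, and $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$. A \emph{cutoff} is a Lipschitz function $0\le\eta\le1$ vanishing near the parabolic boundary of the cylinder at hand. Suprema are essential suprema. A constant is \emph{universal} if it depends only on $n,p^\pm,L$. We set
\[
H=|\nabla u|^{p(z)},\qquad F=|\ff|^{p(z)},\qquad \M_0=1+\iint_{\Om_T}F,\qquad\M=1+\iint_{\Om_T}F^{r(z)}.
\]

\subsection{Intrinsic scaling}
Given $z_0$, $p_0\in[p^-,p^+]$ and $\la,R>0$, put $\tau=\la^{2-p_0}R^2$ and $z=(x_0+Ry,t_0+\tau s)$. Then
\begin{equation}\label{scal}
\tilde u(y,s)=\frac{u(z)}{\la R},\qquad\tilde\A(y,s,\xi)=\la^{1-p_0}\A(z,\la\xi),\qquad|\tilde\ff|^{p-2}\tilde\ff=\la^{1-p_0}|\ff|^{p-2}\ff
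\end{equation}
satisfy an equation of the same form, with $\tilde\mu=\mu/\la$. A \emph{zoom} is the case $\la=1$.

\begin{definition}
A triple is \emph{$\delta$-normalized} if on $Q_4$ it satisfies \eqref{A} with $2L$ in place of $L$, $\mu\le\delta$ and $\osc p\le\delta$, if $\Om$ is $(\delta,8)$-Reifenberg flat, and if
\begin{equation}\label{N}
\fint_I\fint_B\sup_{|\xi|\le1/\delta}\Big|\A(x,t,\xi)-\fint_B\A(y,t,\xi)\,dy\Big|\,dx\,dt\le\delta\qquad\text{whenever }B\times I\subset Q_4 .
\end{equation}
\end{definition}
This property survives a zoom of any $Q_{4\rho}(z_0)\subset Q_4$ onto $Q_4$.

\begin{lemma}\label{lscal}
For $\delta\in(0,\frac18]$ there is $\delta'=\delta'(\delta,n,p^\pm,L)>0$ with the following property. Let $(p,\A,\Om)$ be $(\delta',S_0)$-vanishing, $8R\le S_0$ and $\mu\le\delta\la$. Let $|p-p_0|(1+|\log\la|)\le\delta'$ on the preimage of $Q_4$. Then the rescaled triple is $\delta$-normalized. Moreover, $|\nabla\tilde u|^p$ and $|\tilde\ff|^p$ are comparable to $\la^{-p_0}H$ and $\la^{-p_0}F$, with universal constants.
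\end{lemma}
\begin{proof}
The factor $\la^{p-p_0}$ is close to $1$, and $(p_0-1)p'=p_0+\frac{p_0-p}{p-1}$. This gives everything except \eqref{N}. For that, write $\tilde\A=g\,\hat\A(z,\la\xi)$ with $g=\la^{p-p_0}(\tilde\mu^2+|\xi|^2)^{(p-1)/2}$. As $\delta'\to0$, the difference $g-(\tilde\mu^2+|\xi|^2)^{(p_0-1)/2}$ tends to zero uniformly for $|\xi|\le1/\delta$. Since $\hat\A$ is bounded, \eqref{N} follows from the smallness assumption.
\end{proof}

\section{Weak solution}\label{s3}

A function \emph{vanishes on $\partial D$} if its extension by zero has an integrable spatial gradient. Let $F\in L^1(\Om_T)$. A \emph{weak solution} of \eqref{pde} is a function $u\in L^\infty(0,T;L^2(\Om))$ with $H\in L^1(\Om_T)$ which vanishes on $\partial\Om$ and which, extended by zero to $t\le0$, satisfies the equation in distributions on $\Om\times(-\infty,T)$. Here we put $\ff=0$ outside $\Om_T$. For $t\le0$ we replace $p,r$ by their values at $t=0$, and $\A$ by $(\mu^2+|\xi|^2)^{(p-2)/2}\xi$. This affects the assumptions only through a universal change of $L$.

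Testing and existence are standard on Lipschitz domains \cite{DNR}. We give the arguments in our setting. Let $D$ be $\Om$ or its intersection with a ball, and let $I=(t_1,t_2)$.

\begin{lemma}\label{ltest}
Let $v\in L^\infty(I;L^2(D))$ solve $v_t=\dv G+g$ in $D\times I$, with $|\nabla v|^p,|G|^{p'},g\in L^1$. Let $S=\hat S'$ be bounded, Lipschitz and piecewise $C^1$. Let $\eta$ be Lipschitz and zero near $t_1$ and $t_2$, and suppose that $\varphi=\eta S(v)$ vanishes on $\partial D$. Then
\[
\iint\hat S(v)\eta_t=\iint\langle G,\nabla\varphi\rangle-g\varphi .
\]
\end{lemma}
\begin{proof}
If $\eta$ has compact support in $D\times I$, mollify in $(x,t)$. Mollifiers converge in $L^{p(\cdot)}$ and $L^{p'(\cdot)}$ for log-H\"older $p$ \cite[Section 4.6]{DHHR}.

In general, multiply $\eta$ by $\min\{1,(\operatorname{dist}(x,\partial D)/h-1)_+\}$. The extra term is at most the integral of $|G|^{p'}+|\varphi/h|^p$ over the $2h$-layer of $D$. Cover this layer, with bounded overlap, by balls $B$ of radius $4h$ centered on $\partial D$. Fix $t$ and let $s=\inf_Bp(\cdot,t)$. Since $\varphi$ is bounded, log-H\"older continuity gives $|\varphi/h|^p\le C(|\varphi/h|^s+1)$. As $|B\setminus D|\ge c|B|$, Poincar\'e's inequality yields
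\[
\int_{B\cap D}|\varphi/h|^p\le C\int_{B\cap D}(|\nabla\varphi|^p+1).
\]
So the extra term tends to zero with $h$.
\end{proof}
Unbounded Lipschitz $S$ are admitted by truncation whenever the resulting integrals converge.

\begin{lemma}\label{lex}
Let $\hat\beta(z,s)=\Gamma\one_E(z)(|s|-k)_+^q$ and $\beta=\partial_s\hat\beta$, with $\Gamma,k\ge0$ and $q>1$. Suppose that $|\nabla u|^p,|G|^{p'}\in L^1(D\times I)$ and $u\in L^q(E)$. Then there is $\zeta\in L^\infty(I;L^2(D))$ with zero lateral and initial values, $|\nabla\zeta|^p\in L^1$ and $\Gamma\zeta\in L^q(E)$, such that
\[
\zeta_t-\dv\big(\A(z,\nabla u+\nabla\zeta)-\A(z,\nabla u)\big)+\beta(z,u+\zeta)=\dv G .
\]
For a.e. $t$, with the double integrals taken over $D\times(t_1,t)$,
\begin{equation}\label{en}
\frac12\int_D\zeta(t)^2+\frac1L\iint\D(\nabla u,\nabla u+\nabla\zeta)\le\iint|G||\nabla\zeta|+\hat\beta(z,u).
\end{equation}
\end{lemma}
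\begin{proof}
Add $-\ve\Delta_s\zeta$ with $s=\max\{2,p^+,q\}$. The operator is then monotone, hemicontinuous and coercive on $L^s(I;W_0^{1,s}(D))$, so a solution exists \cite[Chapter 2]{Li}. By convexity, $\beta(z,u+\zeta)\zeta\ge\hat\beta(z,u+\zeta)-\hat\beta(z,u)$. Together with \eqref{el1}, this gives bounds in the stated spaces that are uniform in $\ve$. The weak limit satisfies the energy identity, by Lemma \ref{ltest} with $\eta=\eta(t)$. Minty's argument with the weight $t_2-t$ identifies the nonlinear terms, and the same identity gives \eqref{en}.
\end{proof}

In particular \eqref{pde} has a weak solution. It is unique by monotonicity, and
\begin{equation}\label{energy}
\sup_t\int_\Om u^2+\iint_{\Om_T}H\le C\iint_{\Om_T}(F+\mu^p).
\end{equation}
We say that $w$ \emph{solves \eqref{loc} in a cylinder $Q$} if $w\in L^\infty_tL^2_x(Q)$, $|\nabla w|^p\in L^1(Q)$, $w=0$ outside $\Om\times\R$, and
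\begin{equation}\label{loc}
w_t-\dv\A(z,\nabla w)=\dv G\qquad\text{in }Q\cap(\Om\times\R).
\end{equation}

\section{Main results}\label{s4}

Throughout, $u$ is the weak solution of \eqref{pde} under \eqref{A}. Put
\[
r_*(p)=\frac{n(2-p)}{2p},\qquad\text{so that}\qquad r>r_*(p)\iff p>\frac{2n}{n+2r}.
\]

\begin{theorem}\label{T1}
Let $p^->1$ and $r\ge1$, and suppose that $\sigma_0:=\inf_{\Om_T}(r-r_*(p))>0$. There is $\gamma=\gamma(n,L,p^\pm,r^+,L_r,\sigma_0)>0$ such that, if $(p,\A,\Om)$ is $(\gamma,S_0)$-vanishing, then
\begin{equation}\label{e1}
\iint_{\Om_T}|\nabla u|^{p(z)r(z)}\le C\Big(1+\iint_{\Om_T}|\ff|^{p(z)r(z)}\Big)^\theta,
\end{equation}
with $C$ and $\theta$ independent of $\ff$.
\end{theorem}

The next theorem gives an explicit power and removes the condition $\sigma_0>0$ for stationary exponents.

\begin{theorem}\label{T2}
Let $r\ge1$ and assume one of the following:
\begin{itemize}
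\item[(a)] $p^->\frac{2n}{n+2}$, in which case put $\vartheta=\max\big\{\frac{p^+}2,\frac{2p^-}{(n+2)p^--2n}\big\}$;
\item[(b)] $p^->1$ and $p,r$ are independent of $t$, in which case put $\vartheta=\frac{p^+}2$.
\end{itemize}
For every $\theta>1+\vartheta(r^+-1)$ there is $\gamma=\gamma(n,L,p^\pm,r^+,L_r,\theta)>0$ such that, if $(p,\A,\Om)$ is $(\gamma,S_0)$-vanishing, then
\begin{equation}\label{e2}
\iint_{\Om_T}|\nabla u|^{p(z)r(z)}\le C\iint_{\Om_T}|\ff|^{p(z)r(z)}+C\Big(1+\iint_{\Om_T}|\ff|^{p(z)}\Big)^\theta,
\end{equation}
with $C$ independent of $\ff$. If $p$ is constant in case (a), then for small $\gamma$ the estimate \eqref{e1} holds with $\theta=1+\vartheta(r^+-1)$.
\end{theorem}

For comparison, \cite{ABP} gives \eqref{e1} in case (a) with $\theta=(1+\vartheta^+(M^+-1))(n+3)M^+-(n+2)$, where $M^+>r^+$ and $\vartheta^+\ge\vartheta$.

\begin{theorem}\label{T3}
Let $1<p\le q<\infty$ be constants. There is $\gamma=\gamma(n,L,p,q)>0$ such that, if $(p,\A,\Om)$ is $(\gamma,S_0)$-vanishing, then
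\[
\|\nabla u\|_{L^q(\Om_T)}\le C\,\big\||\ff|+\mu\big\|_{L^q(\Om_T)},\qquad C=C(n,L,p,q,|\Om|/S_0^n).
\]
\end{theorem}

The last theorem shows that the range in Theorem \ref{T1} and the power in Theorem \ref{T2}(a) are sharp. Its triples are $(\gamma,S_0)$-vanishing for every $\gamma$ once $S_0$ is small.

\begin{theorem}\label{T4}
Let $\Om=B_1$, $T=2$ and $\A=|\xi|^{p-2}\xi$.
\begin{itemize}
\item[(i)] Let $r_1\ge1$ and $1<p_1\le\frac{2n}{n+2r_1}$. Let $\phi(t)$ be smooth, bounded and Lipschitz, zero for $t\le1$ and positive for $t>1$. Suppose that either $p\equiv p_1$ and $r=r_1+\phi$, or $r\equiv r_1>1$ and $p=p_1+\phi$. Then there is $\ff$ with $|\ff|^{pr}\in L^1(\Om_T)$ and $|\nabla u|^{pr}\notin L^1(\Om_T)$.
\item[(ii)] For every constant $p>\frac{2n}{n+2}$ and every $r^+>1$ there is a smooth $r$ with values in $[1,r^+]$ for which \eqref{e1} fails whenever $\theta<1+\vartheta(r^+-1)$.
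\end{itemize}
\end{theorem}

\begin{remark}
We do not optimize $\theta$ in Theorem \ref{T1}, and we do not know whether the limiting value of $\theta$ is attained for nonconstant $p$. Unlike \cite{CNZ}, we do not treat systems.
\end{remark}

\section{Some useful inequalities}\label{s5}

Let $w$ solve \eqref{loc} in $Q$, let $\eta$ be a cutoff, and let $a\ge\max\{2,p^+\}$ and $k\ge0$. Put $\phi=(|w-b|-k)_+$, where the constant $b$ is zero unless $\eta$ vanishes outside $\Om\times\R$. Testing with $\eta^a\phi\operatorname{sign}(w-b)$ and using \eqref{el1} gives the Caccioppoli inequality
\begin{equation}\label{cac}
\sup_t\int\eta^a\phi^2+\iint_{\{\phi>0\}}\eta^a|\nabla w|^p\le C\iint_{\{\eta\phi>0\}}\eta^{a-p}\phi^p|\nabla\eta|^p+\eta^{a-1}\phi^2|\eta_t|+\mu^p+|G|^{p'} .
\end{equation}
If $\beta(z,w)$ is added to the left side of \eqref{loc} and $b=0$, then $\iint\eta^a|\beta(z,w)|\phi$ may be added to the left side of \eqref{cac}.

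We use De Giorgi's iteration in the following form.

\begin{lemma}\label{lDG}
Let $h>0$ and $k_i=(2-2^{-i})h$. Let $0\le\eta_i\le1$, with $\eta_i=1$ where $\eta_{i+1}>0$. Suppose that $\phi_i=\eta_i^a(|w|-k_i)_+$ has bounded support and that $Y_i=|\{\phi_i>0\}|$ satisfies
\[
\sup_t\int\phi_i^2+\iint|\nabla\phi_i|\le C_0^{i+1}Y_i\qquad(i\ge0).
\]
If $Y_0\le c(n,C_0)h^{n+2}$, then $|w|\le2h$ a.e. on $\bigcap_i\{\eta_i=1\}$.
\end{lemma}
\begin{proof}
By the inequalities of H\"older and Sobolev,
\[
(2^{-i-1}h)^{1+\frac2n}Y_{i+1}\le\iint\phi_i^{1+\frac2n}\le C\Big(\sup_t\int\phi_i^2\Big)^{\frac1n}\iint|\nabla\phi_i|\le C(C_0^{i+1}Y_i)^{1+\frac1n}.
\]
Hence $Y_i\to0$ by fast geometric convergence \cite[Chapter I, Lemma 4.1]{DiB}.
\end{proof}

The next lemma bounds the large values of a function by the large values of its gradient.

\begin{lemma}\label{ltail}
Let $1<s\le p^+$, $0<\sigma,\kappa\le1$ and $2\le m\le n$. Put $\alpha=(\min\{s,2\}-\sigma/2)/n$ and $q=s+\alpha m$. If $h>0$, $v\in W^{1,s}(B_4)$, and $\int_{B_4}|v|^m$ is small in terms of $n$ and $h$, then
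\[
\int_{B_4}(|v|-h)_+^q\le C(n,p^+,\sigma)\Big(\int_{B_4}|v|^m\Big)^\alpha\int_{B_4\cap\{|\nabla v|>\kappa\}}|\nabla v|^s .
\]
\end{lemma}
\begin{proof}
Let $g=|\nabla v|\one_{B_4\cap\{|\nabla v|>\kappa\}}$ and $I_1g=g*|x|^{1-n}$. Each $x\in B_4$ lies in a ball $B\subset B_4$ of prescribed radius $\ell\le1$. By \cite[Lemma 7.16]{GT},
\[
|v(x)|\le\fint_B|v|+C\ell+CI_1g(x).
\]
Choose $\ell$ with $C\ell\le h/2$. Under the smallness assumption, $\phi:=(|v|-h)_+\le CI_1g$. Since $\alpha/s<1/n$ with a uniform margin, Young's convolution inequality gives $\|\phi\|_{L^{s/(1-\alpha)}(B_4)}\le C\|g\|_{L^s}$. Finally, $\int\phi^q\le\|\phi\|_{L^{s/(1-\alpha)}}^s(\int\phi^m)^\alpha$ by H\"older's inequality.
\end{proof}

\section{Approximations}\label{s6}

\subsection{Oscillation estimates}

\begin{lemma}\label{lmeas}
There is a universal $c_0>0$ with the following property. Let $w$ solve \eqref{loc} in $Q_\rho$, with $\mu,|G|\le1$ and $|w-b|\le\rho$, where $b=0$ unless $B_{3\rho/4}\subset\Om$. If
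\[
|Q_{3\rho/4}\cap\{|w-b|>\rho/8\}|\le c_0\rho^{n+2},
\]
then $|w-b|\le\rho/4$ in $Q_{\rho/2}$.
\end{lemma}
\begin{proof}
Zoom to $\rho=1$ and take standard cutoffs $\eta_i$ between $Q_{1/2}$ and $Q_{3/4}$. Since $|w-b|\le1$, the right side of \eqref{cac} is at most $C^{i+1}Y_i$. Also $|\nabla w|\le|\nabla w|^p+1$. So Lemma \ref{lDG} applies to $w-b$ with $h=1/8$.
\end{proof}

\begin{corollary}\label{csup}
If $w$ is the weak solution of \eqref{pde} with $|\ff|\le1$, then $|w|\le C|\Om|^{1/n}$, with $C$ universal.
\end{corollary}
\begin{proof}
Lemma \ref{lDG}, with $\eta_i\equiv1$ and $h$ large, shows that $\rho=\sup|w|$ is finite. If $|\Om|\le c_0\rho^n$, then Lemma \ref{lmeas} applies with $b=0$ in every $Q_\rho(z_0)$ with $t_0\le T$. It gives $\rho\le\rho/4$, which is absurd.
\end{proof}

\begin{lemma}\label{losc}
There is a universal $\kappa_0\in(0,1)$ with the following property. Let $\Om$ be $(\frac18,\rho)$-Reifenberg flat, and let $w$ solve \eqref{loc} in $Q_\rho$ with $\mu,|G|\le\kappa_0$. Then
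\[
\osc_{Q_\rho}w\le\rho\quad\text{and}\quad\frac1{|Q_\rho|}\iint_{Q_\rho}|\nabla w|^p\le\kappa_0\qquad\Longrightarrow\qquad\osc_{Q_{\rho/2}}w\le\frac\rho2 .
\]
\end{lemma}
\begin{proof}
Let $\rho=1$. Suppose first that $B_{3/4}\subset\Om$. Take $0\le\psi\in C_c^\infty(B_{3/4})$ with $\int\psi=1$. By the equation, the oscillation of $t\mapsto\int w\psi$ is at most $C\iint(|\A(z,\nabla w)|+|G|)$. Let $b$ be one of the values of this function. If instead $B_{3/4}\not\subset\Om$, then $w$ vanishes on a fixed fraction of $B_1$, and we take $b=0$.

In both cases $|w-b|\le1$, and Poincar\'e's inequality gives
\[
\iint_{Q_{3/4}}|w-b|\le C\iint_{Q_1}|\nabla w|+|\A(z,\nabla w)|+|G|.
\]
The right side tends to zero with $\kappa_0$, so Lemma \ref{lmeas} applies.
\end{proof}

\subsection{Approximation by Lipschitz solutions}

The following bound is proved in Appendix \ref{app}.

\begin{proposition}\label{plip}
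Let $\B(t,\xi)$ satisfy \eqref{A} with constant $p\in[p^-,p^+]$ and $\mu=0$, and let $\HH=\{x_n>d\}$, $d\in\R$. Suppose that $|v|\le4$ and $\nabla v\in L^p$ on $Q_3$, that $v=0$ for $x\notin\HH$, and that $v_t=\dv\B(t,\nabla v)$ for $x\in\HH$. Then $|\nabla v|\le K_0$ in $Q_2$, with $K_0$ universal.
\end{proposition}

\begin{lemma}\label{lapp}
There is a universal $K\ge1$ such that for every $\ve>0$ there is $\delta>0$ with the following property. If the triple is $\delta$-normalized and $w$ solves \eqref{loc} in $Q_4$, with $|G|\le\delta$ and $\osc_{Q_4}w\le4$, then
\[
\iint_{Q_1\cap\{|\nabla w|>K\}}|\nabla w|^p\le\ve .
\]
\end{lemma}
\begin{proof}
Let $K=2K_0+1$. Suppose that the claim fails for $(p_j,\A_j,\Om_j,w_j,G_j)$ with $\delta_j\to0$. We pass to subsequences freely.

\emph{Limits.} The exponents $p_j$ tend uniformly to a constant $p$. Subtracting a constant if $B_4\subset\Om_j$, we have $|w_j|\le4$. After rotations there are $d_j\to d\in[-4,4]$ with
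\[
B_4\cap\{x_n>d_j+8\delta_j\}\subset B_4\cap\Om_j\subset\{x_n>d_j-8\delta_j\}.
\]
Let $\HH=\{x_n>d\}$ and $\chi_j=\A_j(z,\nabla w_j)$. By \eqref{cac}, $\iint_{Q_3}|\nabla w_j|^{p_j}\le C$. The Aubin--Lions lemma inside $\HH$ and the uniform bound give $w_j\to v$ in every $L^s(Q_3)$, $s<\infty$. The equation also gives $w_j(0)\rightharpoonup v(0)$ in $L^2(B_3)$. Moreover, $\nabla w_j\rightharpoonup\nabla v$ and $\chi_j\rightharpoonup\chi$ in some $L^s$ with $s>1$. By lower semicontinuity, $\nabla v\in L^p$ and $\chi\in L^{p'}$. Both $v$ and $\chi$ vanish outside $\HH$, and $v_t=\dv\chi$ inside.

The maps $\B_j(t,\xi)=\fint_{B_4}\A_j(y,t,\xi)\,dy$ are locally equicontinuous in $\xi$. Hence $\B_j(\cdot,\xi)\to\B(\cdot,\xi)$ weakly-$*$ for each $\xi$. The limit satisfies \eqref{A} with exponent $p$, constant $2L$ and $\mu=0$.

\emph{Two convergence properties.} For bounded measurable $\eta$ and $\Xi$,
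\begin{equation}\label{k1}
\iint_{Q_3}\eta\langle\A_j(z,\Xi),\nabla w_j-\nabla v\rangle\to0 .
\end{equation}
Indeed, by \eqref{N} we may replace $\A_j$ by $\B_j$. By equicontinuity and density we may take $\Xi$ constant and $\eta\in C_c^\infty(Q_3)$. The integral then equals $-\iint(w_j-v)\langle\B_j(t,\Xi),\nabla\eta\rangle$, which tends to zero.

Next, for a cutoff $\eta$ in $Q_3$, testing with $\eta w_j$ gives
\[
\frac12\int\eta w_j(0)^2+\iint\eta\langle\chi_j,\nabla w_j\rangle\le\iint\frac12w_j^2\eta_t-w_j\langle\chi_j,\nabla\eta\rangle+o(1).
\]
For $(v,\chi)$ the same relation holds with equality, since $v$ is bounded and $p$ is constant. By weak lower semicontinuity of the first term,
\begin{equation}\label{k2}
\limsup_j\iint\eta\langle\chi_j,\nabla w_j\rangle\le\iint\eta\langle\chi,\nabla v\rangle .
\end{equation}

\emph{Conclusion.} For constant $\xi$, monotonicity, \eqref{k1} and \eqref{k2} give $\iint\eta\langle\chi-\B(t,\xi),\nabla v-\xi\rangle\ge0$. Thus $\langle\chi-\B(t,\xi),\nabla v-\xi\rangle\ge0$ a.e. for all $\xi$, which forces $\chi=\B(t,\nabla v)$. Proposition \ref{plip} gives $|\nabla v|\le K_0$ in $Q_2$.

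Now let $\eta$ be a cutoff in $Q_2$ equal to $1$ on $Q_1$. By \eqref{k1} with $\Xi=\nabla v\,\one_{Q_2}$ and \eqref{k2}, we get $\iint_{Q_1}\D(\nabla w_j,\nabla v)\to0$. Inequality \eqref{el2} with $k=K/2$ now gives a contradiction.
\end{proof}

\section{Difference estimate}\label{s7}

Let $u$ solve the equation in \eqref{pde} on $D\times I$, and let $0<\delta\le1$. Apply Lemma \ref{lex} with $G=|\ff|^{p-2}\ff\,\one_{\{|\ff|>\delta\}}$. Then $w=u+\zeta$ agrees with $u$ on the parabolic boundary, and
\begin{equation}\label{w}
w_t-\dv\A(z,\nabla w)+\beta(z,w)=-\dv\big(|\ff|^{p-2}\ff\,\one_{\{|\ff|\le\delta\}}\big).
\end{equation}

\begin{lemma}\label{ldiff}
For every $\ve\in(0,1)$,
\[
\iint\D(\nabla u,\nabla w)\le\ve\iint_{\{|\nabla u|>1\}}H+C_{\ve,\delta}\iint_{\{|\ff|>\delta\}}F+C\iint\hat\beta(z,u).
\]
\end{lemma}
\begin{proof}
By Young's inequality and \eqref{el1}, for any $\ve'>0$,
\[
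|\ff|^{p-1}|\nabla\zeta|\le\ve'\big(\D+H\one_{\{|\nabla u|>1\}}+2\big)+C_{\ve'}F .
\]
On $\{|\ff|>\delta\}$ we have $1\le\delta^{-p^+}F$. Insert these bounds in \eqref{en} and absorb $\ve'\D$.
\end{proof}

\section{Covering arguments}\label{s8}

Fix $K$ from Lemma \ref{lapp} and put $\kappa=\kappa_0/4$.

\subsection{Stopping-time argument}

\begin{proposition}\label{pstop}
For every $\ve>0$ there is $\delta_1\in(0,\kappa/2]$ with the following property. If the triple is $\delta_1$-normalized and $w$ solves \eqref{loc} in $Q_3$ with $|w|,|G|\le\delta_1$, then
\[
\iint_{Q_1\cap\{|\nabla w|>K\}}|\nabla w|^p\le\ve\iint_{Q_3\cap\{|\nabla w|>\kappa\}}|\nabla w|^p .
\]
\end{proposition}
\begin{proof}
Let $g=|\nabla w|^p\one_{Q_2}$, and let $P_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. By \eqref{cac}, $\iint g\to0$ as $\delta_1\to0$. So we may assume that the mean of $g$ on $P_\rho(z)$ is less than $\kappa_0/2$ whenever $\rho\ge10^{-3}$.

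For a.e. $z\in Q_1$ with $|\nabla w(z)|>K$, there is then a largest radius $\rho_z<10^{-3}$ at which this mean equals $\kappa_0/2$. Vitali's lemma gives disjoint cylinders $P_i=P_{\rho_i}(z_i)$ of this kind such that the $P_{5\rho_i}(z_i)$ cover these points. The stopping condition implies
\begin{equation}\label{vol}
\kappa|P_i|\le\iint_{P_i\cap\{g>\kappa\}}g .
\end{equation}

Put $z_i'=(x_i,\min\{0,t_i+25\rho_i^2\})$. Then $P_{5\rho_i}(z_i)\cap\{t<0\}\subset Q_{8\rho_i}(z_i')$. For $8\rho_i\le s\le\frac12$ we have $Q_s(z_i')\subset P_s(z_i)\cap Q_2$. By maximality of $\rho_i$, the mean of $|\nabla w|^p$ on $Q_s(z_i')$ is at most $\kappa_0$.

Choose an integer $l$ with $s_0=2^l\cdot32\rho_i\in(\frac14,\frac12]$. On $Q_{s_0}(z_i')$ we have $\osc w\le2\delta_1\le s_0$. Applying Lemma \ref{losc} $l$ times gives
\[
\osc_{Q_{32\rho_i}(z_i')}w\le32\rho_i .
\]
After a zoom by $8\rho_i$, Lemma \ref{lapp} therefore applies. For any $\ve'>0$, if $\delta_1$ is small,
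\[
\iint_{Q_{8\rho_i}(z_i')\cap\{|\nabla w|>K\}}g\le\ve'|P_i| .
\]
Take $\ve'=\kappa\ve$, sum over $i$ and use \eqref{vol}. Note that $g>\kappa$ implies $|\nabla w|>\kappa$.
\end{proof}

Suppose that $w$ solves \eqref{w} and satisfies the conclusion of Proposition \ref{pstop}, and that $\mu\le\kappa/2$. Using \eqref{el2} once in each direction, we get for $\ve\le1$
\begin{equation}\label{transfer}
\iint_{Q_1\cap\{|\nabla u|>2K\}}H\le C\ve\iint_{Q_3\cap\{|\nabla u|>\kappa/2\}}H+C\iint_{Q_3}\D(\nabla u,\nabla w),
\end{equation}
with $C$ universal.

\subsection{Level set estimate on normalized cylinders}

\begin{proposition}\label{plevel}
For $\ve,\sigma\in(0,1]$ there are $\delta>0$ and $C_\ve$, depending also on $n,p^\pm,L,\sigma$, with the following property. Let the triple be $\delta$-normalized, and let $u$ solve \eqref{loc} in $Q_4$ with $G=-|\ff|^{p-2}\ff$. Assume that $\sup_t\int_{B_4}|u|^m\le\delta$ for some $m\in[2,n]$, and that one of the following holds:
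\begin{itemize}
\item[(i)] $(1+m/n)\inf_{Q_4}p\ge2+\sigma$;
\item[(ii)] $u$ and $\ff$ vanish for $t\le-1$.
\end{itemize}
Then, with $C$ universal,
\[
\iint_{Q_1\cap\{|\nabla u|>2K\}}H\le C\ve\iint_{Q_4\cap\{|\nabla u|>\kappa/2\}}H+C_\ve\iint_{Q_4\cap\{|\ff|>\delta\}}F .
\]
\end{proposition}
\begin{proof}
Take $\delta_1$ from Proposition \ref{pstop} and put $h=\delta_1/2$. Let $s=\inf_{Q_4}p$, and define $\alpha,q$ as in Lemma \ref{ltail}. Then $\alpha\ge\frac1{2n}$, and $q\ge\sup_{Q_4}p+\frac1{2n}$ if $\delta\le\frac1{2n}$. In case (i) we also have $q\ge2+\min\{\frac\sigma2,\frac1n\}$. For small $\delta$, Lemma \ref{ltail} on each time slice gives
\begin{equation}\label{tail}
\iint_{Q_4}(|u|-h/2)_+^q\le C\delta^\alpha\iint_{Q_4\cap\{|\nabla u|>\kappa\}}H .
\end{equation}
In particular $u\in L^q(Q_4)$. Let $w$ solve \eqref{w} on $(B_4\cap\Om)\times(-16,0)$, with
\[
\hat\beta(z,s')=\Gamma\one_E(z)(|s'|-h/2)_+^q,\qquad E=Q_4\setminus Q_3,\qquad\Gamma\ge2 .
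\]
In case (ii), \eqref{en} shows that $w=0$ for $t\le-1$.

We claim that $|w|\le\delta_1$ in $Q_3$ if $\Gamma$ is large and $\delta$ is small. Let $k\ge h/2$ and $\phi=(|w|-k)_+$. Let $\eta$ be a product cutoff in $Q_4$ equal to $1$ on $Q_3$. The absorption adds $\Gamma\iint_E\eta^a\phi^q$ to the left side of \eqref{cac}. The derivatives of $\eta$ vanish outside $E$. In case (ii), $\phi^2\eta_t=0$, because $\eta_t=0$ for $t>-9$.

Thus the terms of \eqref{cac} containing derivatives of $\eta$ live on $E$, and carry powers of $\phi$ that are below $q$ by a fixed margin. For a large $a=a(n,p^+,\sigma)$, Young's inequality absorbs them and leaves
\begin{equation}\label{KO}
\sup_t\int\eta^a\phi^2+\iint_{\{\phi>0\}}\eta^a|\nabla w|^p+\iint_E\eta^a\phi^q\le C\big(\Gamma^{-c}\|\eta\|_{\rm Lip}^C+\delta\big)|\{\eta\phi>0\}| .
\end{equation}
First take $k=h/2$ and $\eta=1$ on $Q_{7/2}$. This gives
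\[
|Q_{7/2}\cap\{|w|>h\}|\le Ch^{-2}(\Gamma^{-c}+\delta).
\]
Next take $k=k_i$ and standard cutoffs $\eta_i$ between $Q_3$ and $Q_{7/2}$. We have $\eta^{a-1}\phi|\nabla\eta|\le\one_E\eta^a\phi^q+|\nabla\eta|^{q'}$. So \eqref{KO} verifies the hypothesis of Lemma \ref{lDG}, with $C_0$ independent of $\Gamma$ and $\delta$. The claim follows.

Fix such a $\Gamma$. The absorption vanishes in $Q_3$, so Proposition \ref{pstop} applies to $w$ once $\delta$ and $\delta^{p^--1}$ are at most $\delta_1$. Combine \eqref{transfer}, Lemma \ref{ldiff} and \eqref{tail}, and decrease $\delta$ until $C\Gamma\delta^\alpha\le\ve$.
\end{proof}

\section{Proof of the main results}\label{s9}

\subsection{Proof of Theorem \ref{T3}}
By \eqref{energy} we may assume $q>p$. Fix $\ve\in(0,1)$ and take $\delta_1$ from Proposition \ref{pstop}. Take $\gamma=\delta'(\delta_1)$ from Lemma \ref{lscal}, and let $R=S_0/8$. Let $\delta\le\delta_1$ be small and $\la>\mu/\delta$.

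Rescale the amplitude and the time variable so that $\la$ becomes $1$. Let $w$ solve \eqref{w} on the whole cylinder with $\beta=0$. Corollary \ref{csup}, applied to $w(x,\delta^{2-p}t)/\delta$, gives $|w|\le C|\Om|^{1/n}\delta$. Choose $\delta$ so that this bound is at most $\delta_1R$ and $\delta^{p-1}\le\delta_1$. After a zoom, \eqref{transfer} then holds on every $Q_R(z_0)$ whose vertex is not later than the final time.

Sum over a covering with bounded overlap, apply Lemma \ref{ldiff}, and scale back. This yields, with $C$ universal,
\[
\iint_{\{|\nabla u|>2K\la\}}H\le C\ve\iint_{\{|\nabla u|>\kappa\la/2\}}H+C_{\ve,\delta}\iint_{\{|\ff|>\delta\la\}}F .
\]
Multiply by $(q-p)\la^{q-p-1}$ and integrate over $(\mu/\delta,j)$. The finite quantity $I_j=\iint H\min\{|\nabla u|,j\}^{q-p}$ satisfies
\[
(2K)^{p-q}I_j\le C\ve(2/\kappa)^{q-p}I_j+C'\iint|\ff|^q+(\mu/\delta)^{q-p}\iint H .
\]
Choose $\ve=\ve(n,L,p,q)$ so that the first term on the right is absorbed. Then use \eqref{energy} and let $j\to\infty$. \qed

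\subsection{A bound for the solution}
In the setting of Theorem \ref{T1} and Theorem \ref{T2}(a), put
\[
m(z)=\max\{2,\,2r_*(p(z))+\sigma\}.
\]
For Theorem \ref{T1} we take $\sigma=\min\{1,\sigma_0,n-2r_*(p^-)\}$. For Theorem \ref{T2}(a) we take $\sigma=\min\{1,2-2r_*(p^-)\}$, so that $m\equiv2$. Then $2\le m\le n$. At points of $\overline{\Om_T}$ where $m>2$, we have $m\le2r-\sigma$ and $p<\frac{2n}{n+1}$. Note also that
\begin{equation}\label{gain}
\Big(1+\frac mn\Big)p-2=\frac pn\big(m-2r_*(p)\big).
\end{equation}

\begin{lemma}\label{lm}
In the setting of Theorem \ref{T1} there are $\ell_0,C,\theta_1>0$, independent of $\ff$, such that for all $z_0\in\overline{\Om_T}$,
\[
\sup_{t_0-\ell_0^2<t<t_0}\int_{B_{\ell_0}(x_0)}|u|^{m(z_0)}\le C\M^{\theta_1}.
\]
\end{lemma}
\begin{proof}
Fix a small $\ell$ and an integer $J\ge T/\ell^2$. Put
\[
s_i=t_0-(J-i)\ell^2,\qquad I_i=(s_{i-1},s_i),\qquad B^i=B_{2^{-i}\ell}(x_0),\qquad m_i=m(x_0,s_i).
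\]
By uniform continuity we may choose $\ell$ so that $|m_i-m_{i-1}|\le\frac\sigma{2n}$, and so that $m_i\ge2r_*(p)+\frac\sigma2$ on $B^0\times I_i$. We may also arrange that, whenever $m_i>2$, both $m_i\le2r$ and $p\le2-\frac1{n+1}$ hold on $B^0\times(s_{i-2},s_i)$. Let
\[
E_i=1+\sup_{t\in I_i}\int_{B^i}|u|^{m_i}+\iint_{B^i\times I_i}(1+|u|)^{m_i-2}H .
\]
Then $E_0=1$, and it suffices to prove $E_i\le C(\M+E_{i-1}^2)$ for $1\le i\le J$. If $m_i=2$, this follows from \eqref{energy}.

Let $m=m_i>2$, and let $s=\inf_{B^{i-1}\times I_{i-1}}p<2$. Apply the Gagliardo--Nirenberg inequality on $B^{i-1}$ to $(1+|u|)^{(s+m_{i-1}-2)/s}$ and integrate in time. This bounds the integral of $(1+|u|)^{m_{i-1}+s(1+m_{i-1}/n)-2}$ by $CE_{i-1}^{1+s/n}$. By \eqref{gain} the exponent is at least $m$. Hence
\[
\iint_{B^{i-1}\times I_{i-1}}|u|^m\le CE_{i-1}^2 .
\]

Let $u_j=\min\{|u|,j\}$ and $S(u)=\int_0^u\min\{|s'|,j\}^{m-2}ds'$. Its primitive $\hat S(u)$ is comparable to $u^2u_j^{m-2}$. Test the equation with $\chi(t)\eta(x)^aS(u)$. Here $\eta$ is a cutoff between $B^i$ and $B^{i-1}$, and $\chi$ rises from $0$ to $1$ on $I_{i-1}$. After Young's inequality the error terms are $\chi'\eta^a\hat S(u)$ and $\chi$ times
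\[
\eta^a(F+1)u_j^{m-2}\le C\eta^a\big(F^r+1+\hat S(u)\big),\qquad \eta^{a-p}|u|^pu_j^{m-2}\le C\eta^a\hat S(u)+1 .
\]
The second bound holds for large $a$, as one sees by distinguishing whether or not $|u|^{2-p}\ge\eta^{-p}$. Gronwall's inequality and the limit $j\to\infty$ give the required bound for $E_i$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
For Theorem \ref{T1}, put $\mathbf N=\M^{\theta_1}$ and $\vartheta=\max\{2/\sigma,p^+/2\}$. For Theorem \ref{T2}, put $\mathbf N=\M_0$; in case (b) also put $m=2$ and $\sigma=1$. Fix $\varsigma>0$ with $\varsigma\le\frac1{4(n+2)}$ and $2n\varsigma\vartheta<1$. For Theorem \ref{T2} we require in addition
\[
1+\frac{\vartheta(r^+-1)}{1-2n\varsigma\vartheta}\le\theta .
\]
Let $\ve>0$, to be chosen in Step 3. Take $\delta\le\frac\sigma{4n}$ from Proposition \ref{plevel}, applied with $\frac\sigma{2n}$ in place of $\sigma$. Take $\delta'$ from Lemma \ref{lscal} and put $\gamma=\varsigma\delta'/4$. We consider levels
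\[
\La\ge\La_0:=C_*\mathbf N^{\vartheta/(1-2n\varsigma\vartheta)},
\]
where $C_*$ is large and independent of $\ff$. Put $\ell=\La^{-\varsigma}$.

\emph{Step 1: tiles.} For $z_0\in\overline{\Om_T}$ let $Z=Q_\ell(z_0)$ and $Z^*=Q_{5\ell}(z_0)$. In case (b) we use instead $Z=B_\ell(x_0)\times(-\infty,T)$ and $Z^*=B_{5\ell}(x_0)\times(-\infty,T)$. For large $C_*$,
\begin{equation}\label{oscs}
\osc_{Z^*}p\le\frac{2\gamma}{\varsigma\log\La},\qquad\osc_{Z^*}r\le\frac{L_1}{\log\La},\qquad L_1:=\frac{2L_r}\varsigma .
\end{equation}
Let $p_0=p(z_0)$ and $\la=\La^{1/p_0}$. Put $R=\ell\min\{1,\la^{(p_0-2)/2}\}$, except in case (b), where $R=\ell$. Let $\tau=\la^{2-p_0}R^2$.

Cover $Z\cap\Om_T$ by translates of $B_R\times(-\tau,0)$ whose enlargements $B_{4R}\times(-16\tau,0)$ lie in $Z^*$ and have bounded overlap. By Lemma \ref{lscal} and \eqref{oscs}, the scaling \eqref{scal} turns each enlargement into a $\delta$-normalized $Q_4$.

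\emph{Step 2: the level set estimate on a tile.} We check the hypotheses of Proposition \ref{plevel}, with $m=m(z_0)$. Outside case (b), the quantity $\la^mR^{n+m}$ equals $\La^{m/2-r_*(p_0)}\ell^{n+m}$ if $p_0\le2$, and $\La^{2/p_0}\ell^{n+2}$ if $p_0\ge2$. In case (b) it always has the second value. So \eqref{energy}, or Lemma \ref{lm}, gives
\begin{equation}\label{small}
\sup_s\int_{B_4}|\tilde u|^m\le C\,\mathbf N\,\La^{-1/\vartheta}\ell^{-2n},
\end{equation}
and this is at most $\delta$ for large $C_*$.

Outside case (b), alternative (i) holds by \eqref{gain}. In case (b) it holds if $p_0\ge\frac{2n+2}{n+2}$. For smaller $p_0$ we have $\tau\ge\La^{\frac1{n+1}-2\varsigma}\ge T$. Then a single cylinder with vertex $(x_0,T)$ covers $Z\cap\Om_T$, and alternative (ii) holds.

Scaling back and summing, we obtain
\begin{equation}\label{tile}
\iint_{Z\cap\{H>K_1\La\}}H\le C_1\ve\iint_{Z^*\cap\{H>\kappa_1\La\}}H+C\iint_{Z^*\cap\{F>\delta_2\La\}}F .
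\end{equation}
Here $\kappa_1\le1\le K_1$ and $C_1$ are universal, while $C$ and $\delta_2>0$ depend also on $\ve$ and $\sigma$.

\emph{Step 3: integration over the levels.} Put
\[
\varpi(z,\La)=(r(z)-1)\La^{r(z)-2},\qquad\mathcal G_\La=\{z:(r(z)-1)\log\La>2L_1\}.
\]
If $Z$ meets $\mathcal G_\La$, then \eqref{oscs} gives $\sup_{Z^*}\varpi\le2e^{L_1}\inf_{Z^*}\varpi$. Cover $\Om_T$ by tiles whose enlargements have bounded overlap. Multiply \eqref{tile} by $\sup_Z\varpi$ and sum over the tiles that meet $\mathcal G_\La$:
\[
\iint_{\mathcal G_\La\cap\{H>K_1\La\}}\varpi H\le C_2\ve\iint_{\{H>\kappa_1\La\}}\varpi H+C\iint_{\{F>\delta_2\La\}}\varpi F .
\]
The constant $C_2$ depends only on universal constants and $L_1$.

Integrate over $\La\in(\La_0,j)$, noting that $\varpi=\partial_\La\La^{r-1}$. Since $\La^{r-1}\le e^{2L_1}$ off $\mathcal G_\La$, we have at every point
\[
\int_{\La_0}^j\varpi\,\one_{\mathcal G_\La\cap\{H>K_1\La\}}\,d\La\ge\min\{H/K_1,j\}^{r-1}-\La_0^{r^+-1}-e^{2L_1}.
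\]
Hence $I_j=\iint H\min\{H,j\}^{r-1}<\infty$ satisfies
\[
K_1^{1-r^+}I_j\le C_2\ve\kappa_1^{1-r^+}I_j+C\iint F^r+\big(\La_0^{r^+-1}+e^{2L_1}\big)\iint H .
\]
Choose $\ve$ so that the first term on the right is absorbed. This fixes $\gamma$. Letting $j\to\infty$ and using \eqref{energy}, we get
\[
\iint H^r\le C\iint F^r+C\La_0^{r^+-1}\M_0 .
\]
This proves \eqref{e1} and \eqref{e2}.

\emph{Step 4: constant $p$ in case (a).} Now take
\[
\La_0=C_*\M_0^\vartheta,\qquad\varsigma=\frac1{2n\vartheta},\qquad\ell=\frac{S_0}{10}\Big(\frac\La{\La_0}\Big)^{-\varsigma}.
\]
The right side of \eqref{small} is still at most $\delta$, and there is no oscillation of $p$ to control. So \eqref{tile} holds for $\La>\La_0$. Moreover $\osc_{Z^*}r\le L_1/\log(\La/\La_0)$. Step 3, applied to $H/\La_0$ and $F/\La_0$ with the levels $\La/\La_0>1$, gives
\[
\iint H(H/\La_0)^{r-1}\le C\iint F(F/\La_0)^{r-1}+C\iint H\le C\M .
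\]
Therefore $\iint H^r\le C\La_0^{r^+-1}\M\le C\M^{1+\vartheta(r^+-1)}$. \qed

\subsection{Proof of Theorem \ref{T4}}
\emph{A single spike.} Suppose that $p=p(t)\ge p_1$, with $p=p_1<2$ for $t\le1$. Fix $\Psi\in C_c^\infty(B_1;\R^n)$ such that $\psi=\dv\Psi$ has $\int\psi^2=1$. Given $\ve>0$ and a large $\la$, define $\rho$ by $\la^{2-p_1}\rho^2=\ve$. On a ball $B=B_\rho(y)\subset\Om$, for $0\le t\le1$, put
\[
u=t\la\rho\,\psi\Big(\frac{x-y}\rho\Big),\qquad|\ff|^{p_1-2}\ff=|\nabla u|^{p_1-2}\nabla u-\ve\la^{p_1-1}\Psi\Big(\frac{x-y}\rho\Big).
\]
The equation holds, and $|\ff|\le C(1+\ve)^{1/(p_1-1)}\la\one_B$. For $t>1$ we take $\ff=0$, and define
\[
A(t)=\frac1{\la\rho^{n+1}}\int u\,\psi\Big(\frac{x-y}\rho\Big)dx,\qquad g(t)=\la^{-p_1}\fint_B|\nabla u|^{p(t)}dx .
\]
Then $A(1)=1$. Integration by parts, the equation and H\"older's inequality give
\begin{equation}\label{ode}
|A|\le C\la^{-1}(\la^{p_1}g)^{\frac1p},\qquad|A'|\le C\ve^{-1}\la^{1-p_1}(\la^{p_1}g)^{1-\frac1p},\qquad|AA'|\le C\ve^{-1}g .
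\end{equation}
These bounds do not depend on the behavior of $u$ outside $B$.

\emph{Part (i).} By Jensen's inequality,
\[
\int_1^2\!\int_BH^r\ge|B|\la^{p_1r_1}X,\qquad X:=\la^{-p_1r_1}\int_1^2(\la^{p_1}g)^{r}\,dt .
\]
We claim that for fixed $\ve$, $X\to\infty$ as $\la\to\infty$, uniformly in the behavior of $u$ outside $B$. Fix $\tau\in(0,1)$.

If $A\ge\frac12$ on $(1,1+\tau)$, then \eqref{ode} gives $X\ge c\int_1^{1+\tau}\la^{pr-p_1r_1}dt$, which tends to infinity with $\la$.

Otherwise both $|A'|$ and $|AA'|$ have integral at least $\frac38$ over $(1,1+\tau)$. Also $X\ge\int_1^{1+\tau}g^{r_1}-1$. If $p\equiv p_1$, the second bound in \eqref{ode} and H\"older's inequality give $X\ge c(\ve)\tau^{1-r_1p_1'}-1$. If $r\equiv r_1>1$, the third bound gives $X\ge c(\ve)\tau^{1-r_1}-1$. Choosing first $\tau$ small and then $\la$ large proves the claim.

Now let $\ve_j=j^{-4/n}$, and choose $\la_j$ so large that $X\ge j^2$. The assumption on $p_1$ means $p_1r_1\le n(2-p_1)/2$, so $\la_j^{p_1r_1}\rho_j^n\le\ve_j^{n/2}=j^{-2}$. Choose integers $N_j$ with
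\[
\tfrac12j^{-2}\le N_j\la_j^{p_1r_1}\rho_j^n\le j^{-2}.
\]
If the $\la_j$ grow fast enough, we can place $N_j$ balls of radius $\rho_j$ in $\Om$ for every $j$, all pairwise disjoint. Let $u$ and $\ff$ be the sums of the corresponding spikes for $t\le1$, and let $\ff=0$ afterwards. Since $\la_j^2\rho_j^2\le\la_j^{p_1}$, the function $u$ lies in the energy class. By uniqueness it is the weak solution for $t\le1$. Finally,
\[
\iint F^r\le C\sum_jj^{-2}<\infty,\qquad\iint H^r\ge c\sum_j1=\infty .
\]

\emph{Part (ii), $p<2$.} Let $r=r(t)$ equal $1$ for $t\le1$ and $r^+$ for $t\ge\frac32$. Use one spike with $p_1=p$. The energy identity on $(1,2)$ gives $\int_1^2g\le C\ve$, so $\int_1^2|A'|\le C\ve^{-1/p}$. Fix $\ve$ so large that this is at most $\frac12$. Then $g\ge c$ on $(1,2)$. Since $\la^p\rho^n=\ve^{n/2}\la^{p/\vartheta}$,
\[
\iint F^r\le C\la^{p/\vartheta},\qquad\iint H^r\ge c\la^{pr^+}\rho^n\ge c\la^{(p/\vartheta)(1+\vartheta(r^+-1))}.
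\]
Let $\la\to\infty$.

\emph{Part (ii), $p\ge2$.} Let $r=r(x_1)$ equal $1$ for $x_1\le0$ and $r^+$ for $x_1\ge\frac18$. Let $\psi\ge0$ be smooth and positive exactly on $B_{1/4}(-e_1/4)$. For $t\le1$ put
\[
U=t\psi,\qquad|\ff_0|^{p-2}\ff_0=|\nabla U|^{p-2}\nabla U-e_1\int_0^{x_1}\psi(s,x')\,ds .
\]
Continue $U$ as the solution with $\ff_0=0$ for $t>1$. The datum is bounded and vanishes for $x_1>0$.

There is $T_0$ such that $\nabla U\not\equiv0$ on $\{x_1>\frac18\}\times(1,T_0)$. For $p=2$ this holds with $T_0=2$, by the strong maximum principle. For $p>2$, compare $U$ with a small Barenblatt solution centered at $-e_1/4$, until the support of the latter has radius $\frac12$. In both cases $U$ becomes positive somewhere in $\{x_1>\frac18\}$, while it vanishes on $\partial\Om$.

The pair $u=\la U(x,\la^{p-2}t)$, $\ff=\la\ff_0(x,\la^{p-2}t)$ solves \eqref{pde}. For large $\la$,
\[
\iint F^r=C\la^2,\qquad\iint H^r\ge c\la^{pr^++2-p}=c\la^{2(1+\vartheta(r^+-1))}.
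\]
This completes the proof. \qed

\appendix
\section{The Lipschitz bound for the frozen equation}\label{app}

We prove Proposition \ref{plip}. The method is classical \cite{Choe}, \cite[Chapter VIII]{DiB}. We include it because $\B$ has no radial structure and is only measurable in $t$.

\subsection{Regularization}
We first show that a solution in $Q_1$ with $|v|\le M$ satisfies $|\nabla v|\le C(M)$ in $Q_{1/4}$.

Let $\chi$ be smooth, $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\B_j$ be the mollification in $\xi$, at scale $1/j$, of
\[
\chi(|\xi|/j)\B(t,\xi)+\Gamma j^{p-2}(|\xi|-j/2)_+\frac\xi{|\xi|}.
\]
For a large universal $\Gamma$, the matrix $D_\xi\B_j$ has norm at most $Ce_j$ and ellipticity at least $e_j/C$, where $e_j=\min\{|\xi|+1/j,j\}^{p-2}$.

Let $v^h$ be a mollification of $v$, one-sided in time. Let $v_j$ solve the uniformly parabolic equation $\partial_tv_j=\dv\B_j(t,\nabla v_j)$ in $Q_{3/4}$, with boundary values $v^h$. Then $|v_j|\le M$. With $X=\nabla v_j-\nabla v^h$, testing with $v_j-v^h$ gives
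\[
\iint\langle\B_j(t,\nabla v_j)-\B_j(t,\nabla v^h),X\rangle\le\iint\big|(\B(t,\nabla v))^h-\B_j(t,\nabla v^h)\big||X| .
\]
The left integrand is at least $c(1+|\nabla v^h|+|X|)^{p-2}|X|^2$ if $p\le2$, and at least $c\min\{|X|,j\}^{p-2}|X|^2$ if $p>2$. The first factor on the right converges uniformly as $j\to\infty$, and its limit tends to zero in $L^{p'}$ as $h\to0$. By Young's inequality, $\lim_h\limsup_j\|X\|_{L^1}=0$. It therefore suffices to bound $\nabla v_j$ uniformly, and we write $v$ for $v_j$.

\subsection{Interior estimate}
By difference quotients, each $\partial_kv$ solves a linear uniformly parabolic equation with matrix $D_\xi\B_j(t,\nabla v)$. In particular it is locally bounded \cite[Chapter III]{LSU}. Put $W=\max\{1,|\nabla v|\}$ and $e=\min\{W,j\}^{p-2}$, so that $W^{-1}\le e\le W^p$. For $s\ge3$, test with $\eta^2(W^{s-2}-1)\partial_kv$ and sum over $k$:
\begin{multline}\label{bern}
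\sup_t\int\eta^2W^s+\iint\eta^2e\big((W^{s-2}-1)|D^2v|^2+W^{s-2}|\nabla W|^2\big)\\
\le Cs^C\Big(\sup_t\int\eta^2+\iint(e|\nabla\eta|^2+\eta|\eta_t|)W^s\Big).
\end{multline}
Let $\Phi=eW^2(W^{s-2}-1)$. Integrating by parts in $\iint\eta^2\Phi|\nabla v|^2=-\iint v\dv(\eta^2\Phi\nabla v)$ gives
\[
\iint\eta^2e(W^{s+2}-W^4)\le C_sM\iint\eta^2eW^s|\nabla W|+\eta^2\Phi|D^2v|+\eta|\nabla\eta|eW^{s+1}.
\]
Take $\eta=\zeta^b$, where $\zeta$ is a fixed cutoff in $Q_{3/4}$ equal to $1$ on $Q_{1/2}$ and $b=s+p+2$. By Young's inequality, \eqref{bern} and $W^s\le eW^{s+1}$,
\[
\iint\zeta^{2b}eW^{s+2}\le C+C\iint\zeta^{2b-2}eW^{s+1},\qquad C=C(s,M).
\]
Where $\zeta^2W\ge2C$ the last integrand is absorbed, and elsewhere it is bounded. Hence $\iint_{Q_{1/2}}W^s\le C(s,M)$ for every $s$.

Finally, \eqref{bern} and the parabolic Sobolev inequality for $W^{(s-1)/2}$ give
\[
\iint_{Q^{i+1}}W^{s-1+2s/n}\le\Big(C^{i+1}s^C\iint_{Q^i}W^{s+p}\Big)^{1+2/n}
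\]
on cylinders $Q^i$ decreasing from $Q_{1/2}$ to $Q_{1/4}$. Put $s_{i+1}=(1+2/n)s_i-1-p$ and $s_0=n(p+1)/2+3$. Then $s_i$ grows like $(1+2/n)^i$, and Moser's iteration gives $\sup_{Q_{1/4}}W\le C(M)$.

\subsection{Boundary estimate}
Let $\ell=\frac1{10}$. Take $y\in\partial\HH$ with $|y|<\frac52+\ell$, and $t_0\in(-\frac{25}4,0)$. Put $y'=y-\ell e_n$ and
\[
V=\Gamma\big(\ell^{-b}-|x-y'|^{-b}\big)+4(t_0-t)\qquad\text{on }\big(\HH\cap B_{2\ell}(y')\big)\times(t_0-1,t_0).
\]
The Hessian of $V$ is $\Gamma b|x-y'|^{-b-2}(I-(b+2)\nu\otimes\nu)$, where $\nu=(x-y')/|x-y'|$. For a large universal $b$, \eqref{A} therefore gives $\dv\B(t,\nabla V)\le-c\Gamma^{p-1}$. For large $\Gamma$, the function $V$ is a supersolution and dominates $|v|$ on the parabolic boundary. The same argument applies to $-v$. Comparison yields
\[
|v|\le C(x_n-d)_+\qquad\text{in }Q_{5/2}.
\]
For $z_0\in Q_2$ with $x_0\in\HH$, let $\rho=\min\{\operatorname{dist}(x_0,\partial\HH),\frac14\}$. Then $|v|\le C\rho$ on $Q_\rho(z_0)$. The interior estimate, applied after a zoom by $\rho$, gives $|\nabla v|\le K_0$ on $Q_{\rho/4}(z_0)$. \qed

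\end{document}
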